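\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\def\N{\mathcal{N}}
\def\Rego{\mathcal{R}^{\mathrm{ego}}}
\def\Ropt{\mathcal{R}^{*}}

\title{Ego-Cluster Experiments Are Nearly Minimax\\ on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ego-cluster designs randomize small groups made of a focal unit and some of its neighbors. They are used to measure global and spillover effects, but it has not been known how much precision they give up against other experiments. We answer this question for every network under the linear-in-means model with dependent errors. Let $V_G$ be the largest sum, over the egos of a clustering, of the squared fraction of neighbors that an ego retains. A single clustering, computed greedily in nearly linear time, estimates both effects without bias and with variance $O(1/V_G)$. No design and no estimator, even with response-adaptive assignment, improves on this in the worst case by more than a factor logarithmic in the ratio of the largest to the smallest degree. The logarithm cannot be removed: on some networks a majority-vote design beats every ego-cluster design by that factor. We also give confidence sets that are valid in finite samples for arbitrary errors and have nearly optimal size. When effects vary arbitrarily across units, a randomized ego-clustering is again minimax up to one logarithm.
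\end{abstract}

\section{Introduction}\label{sec:intro}
When experimental units are linked in a network, treating one of them can change the outcomes of others. The experimenter then has to decide how to correlate the assignments of connected units, and this choice can change the order of the estimation error. Proposals include graph cluster randomization \citep{Ugander2013,Ugander2023}, independent-set designs \citep{Cai2024} and the conflict graph design \citep{Kandiros2024}.

Ego-cluster randomization is among the simplest of these designs. It was introduced at LinkedIn by \citet{Saint2019} and refined by \citet{Su2024} and \citet{Deng2024}. \citet{Liu2026} gave it an asymptotic theory under the linear-in-means model. They proved normality of the least squares estimators when the dependency graph is sparse, and proposed a greedy heuristic to reduce the resulting variance. Their work leaves open whether a near-best ego-clustering can be found efficiently. It also leaves open the larger question of whether an experiment of a different kind could do much better.

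A recent literature studies optimality over unrestricted designs. \citet{Kandiros2026} bound the minimax risk under arbitrary neighborhood interference, with upper and lower bounds that can differ polynomially; see also \citet{Karwa2026}. \citet{Thiyageswaran2026} optimize the covariance of the assignment for a fixed estimator, and \citet{Harshaw2023} study design under a linear response with heterogeneous slopes. The closest work is \citet{Borusyak2026}. For linear exposures with constant coefficients, they characterize the design and the recentered instrumental variable estimator that minimize a worst-case approximate variance, and they implement the design by a relaxation and Gaussian rounding. These results do not say how close ego-cluster designs come to the optimum.

In this work, we compare ego-cluster designs with all experiments, on every network and at every sample size. The criterion is the exact mean squared error, and the competing estimators are unrestricted. We make three contributions.

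First, we show that ego-clusters are nearly minimax (Theorem~\ref{thm:main}). One fixed clustering and a regression on the egos attain the minimax risk for the global and spillover effects up to a factor $\Lambda_G$, and for the direct effect up to a constant. The factor $\Lambda_G$ is at most logarithmic in the ratio of the extreme degrees. It is bounded when degrees are comparable, and also on many sparse networks with hubs. The clustering comes from a greedy rule, and the proof turns the run of that rule into an error distribution that is hard for every experiment. This step adapts the dual-fitting analysis of greedy set cover \citep{Lovasz1975,Chvatal1979}.

Second, we show that the factor $\Lambda_G$ is the true worst-case price of ego-clusters (Theorem~\ref{thm:sharp}). It cannot be avoided by a better clustering, a random clustering or a better estimator.

Third, we give finite-sample confidence sets of nearly optimal size (Theorem~\ref{thm:ci}), and we extend near-minimaxity to arbitrarily heterogeneous effects (Theorem~\ref{thm:het}). None of the upper bounds restricts the degrees or the dependence among the errors.

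Section~\ref{sec:model} sets out the model, the design and the estimator. Section~\ref{sec:theory} states the theoretical results, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:conc} concludes. Proofs are in the Supplement at the end of the paper.

\section{Model and Experimental Design}\label{sec:model}
\subsection{Notation, Setup, and Model}
Let $G$ be a simple undirected graph on $[n]$, with $n\ge3$ and no isolated unit. Unit $i$ has neighbor set $\N_i$ and degree $D_i$. The smallest and largest degrees are $\delta$ and $\Delta$. For treatments $T_i\in\{0,1\}$, put $\rho_i=D_i^{-1}\sum_{j\in\N_i}T_j$. As in \citet{Liu2026}, the outcomes are
\begin{equation}\label{eq:model}
Y_i=\alpha+\beta T_i+\gamma\rho_i+\epsilon_i .
\end{equation}
Here $\beta$ is the direct effect, $\gamma$ is the spillover effect and $\tau=\beta+\gamma$ is the global treatment effect. Throughout, $c$ and $C$ denote positive universal constants, and $\|\cdot\|$ is the Euclidean norm.

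\begin{assumption}\label{ass:class}
For some $\sigma>0$, we have $|\alpha|,|\beta|,|\gamma|\le\sigma$ and $\max_i\E\epsilon_i^2\le\sigma^2$.
\end{assumption}
The errors may have any means and any joint distribution. This covers fixed baseline outcomes, homophily and unobserved community effects.

A \emph{procedure} draws a random seed independent of $\epsilon$, assigns each unit once, and reports a function of the seed, the assignments and the outcomes. It may assign the units sequentially, and it may use $Y_i$ as soon as $i$ and its neighbors have been assigned. For $\theta\in\{\beta,\gamma,\tau\}$, the minimax risk is
\[
\Ropt(\theta)=\inf_{\text{procedures}}\ \sup_{\text{Assumption \ref{ass:class}}}\E(\hat\theta-\theta)^2 .
\]

\subsection{Ego-Cluster Randomization Design}
An \emph{ego-clustering} $\mathcal E$ is a partition of $[n]$ in which each cluster consists of one unit, its ego, and a possibly empty set of the ego's neighbors, its alters. An \emph{ego-cluster design} chooses $\mathcal E$, possibly at random, and then treats each cluster according to an independent fair coin. We write $\Rego(\theta)$ for the minimax risk when the design must be of this form and the estimator remains arbitrary.

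We index clusters by their egos. Let $R_{ik}$ be the fraction of the neighbors of $i$ that lie in cluster $k$. The \emph{retention rate} of an ego $i$ is $s_i=R_{ii}$, which is one minus its loss rate. A singleton cluster has $s_i=0$. The two quantities that govern our results are
\[
V_G=\max_{\mathcal E}V(\mathcal E),\quad\text{where } V(\mathcal E)=\sum_{\text{egos }i}s_i^2,
\qquad\text{and}\qquad
\Lambda_G=\log\Big(1+\frac{2n}{\delta V_G}\Big).
\]
One ego with all its neighbors shows that $V_G\ge1$. Since $s_i^2\le s_i$, we also have $V_G\le n/\delta$, and so $\Lambda_G\ge\log3$.

\subsection{Estimation}
Put $z_i=2T_i-1$. We regress $2z_iY_i$ on $(1,s_i)$ over the egos, singletons included. The intercept is $\hat\beta$, the slope is $\hat\gamma$, and $\hat\tau=\hat\beta+\hat\gamma$ is the fitted value at full retention. Each estimator has the form $\hat\theta=2\sum_ia_i^\theta z_iY_i$, with weights $a^\theta$ that depend only on $\mathcal E$.

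\begin{proposition}\label{prop:est}
Suppose Assumption~\ref{ass:class} holds, $V(\mathcal E)>0$, and $\mathcal E$ has at least $n/6$ singleton clusters. Then $\hat\beta,\hat\gamma,\hat\tau$ are unbiased and $\Var(\hat\theta)\le38\sigma^2\|a^\theta\|^2$, where
\[
\|a^\beta\|^2\le\frac6n,\qquad \max\{\|a^\gamma\|^2,\|a^\tau\|^2\}\le\frac{7}{2V(\mathcal E)} .
\]
\end{proposition}

\section{Theoretical Results}\label{sec:theory}
\subsection{Minimax Optimality}
Let $\hat{\mathcal E}$ be the deterministic clustering constructed in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:main}
For every network $G$ and $\theta\in\{\tau,\gamma\}$,
\[
\frac{\sigma^2}{48\,\Lambda_GV_G}\le\Ropt(\theta)\le\Rego(\theta)\le\frac{C\sigma^2}{V_G},
\qquad
\frac{\sigma^2}{8n}\le\Ropt(\beta)\le\Rego(\beta)\le\frac{C\sigma^2}{n}.
\]
The three upper bounds are attained together by $\hat{\mathcal E}$ and the regression on egos. The lower bounds hold already for centered Gaussian errors that are independent between units at distance greater than two. Moreover, $\Lambda_G\le\log(1+12\Delta/\delta)$.
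\end{theorem}

Theorem~\ref{thm:main} identifies $V_G$ as the effective sample size of the network. It also bounds the cost of pursuing several effects in one experiment. A design aimed at $\tau$ alone, or at $\gamma$ alone, gains at most a factor $C\Lambda_G$ in worst-case risk. The same limit applies to the gain from using the outcomes of alters.

The errors in the lower bound are averages of independent shocks over neighborhoods. They satisfy the local dependence and moment conditions in Assumption~6(a)--(b) of \citet{Liu2026}. We do not impose the further bounds on summed covariances made there.

\begin{corollary}\label{cor:const}
The design $\hat{\mathcal E}$ is minimax for $\tau$ and $\gamma$ up to a constant factor along any sequence of networks of either of the following types.
\begin{enumerate}
\item[(a)] The ratio $\Delta/\delta$ is bounded. The minimax risk is then of order $\sigma^2\Delta/n$.
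\item[(b)] The average degree is bounded and there is a matching of size proportional to $n$. The minimax risk is then of order $\sigma^2/n$, however large the hubs are.
\end{enumerate}
\end{corollary}

In general the logarithm is needed.

\begin{theorem}\label{thm:sharp}
There are networks $G_1,G_2,\ldots$ with $\Lambda_{G_L}\to\infty$ on which, for $\theta\in\{\tau,\gamma\}$,
\[
\Rego(\theta)\ge c\,\Lambda_{G_L}\Ropt(\theta)\qquad\text{and}\qquad \Rego(\theta)\ge c\,(\log\Delta)\,\Ropt(\theta).
\]
\end{theorem}

In these networks the neighbors of a unit are shared with other units at many different scales. The better design lets each shared neighbor follow the majority of the coins of the units that share it, and so uses all scales at once. It is a Boolean relative of the Gaussian rounding in \citet{Borusyak2026}.

\begin{remark}
The design matters in this model. Take disjoint cliques of size $d+1$ and independent fair assignments. Let $\beta=\gamma/d$ and $\alpha=-\gamma(d+1)/(2d)$, and let each clique have one common $N(0,\sigma^2)$ error. The Kullback--Leibler divergence between $\gamma=g$ and $\gamma=-g$ is $ng^2/(2d^2\sigma^2)$. By Lemma~\ref{lem:two}, every estimator of $\gamma$ has worst-case risk at least $\frac12\sigma^2\min\{1,d^2/n\}$. The design $\hat{\mathcal E}$ has risk of order $\sigma^2d/n$.
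\end{remark}

\begin{remark}\label{rem:iid}
Theorem~\ref{thm:main} would be false if the errors were known to be i.i.d.\ and centered. Take two copies of a $d$-regular bipartite graph without 4-cycles. By Lemma~\ref{lem:girth}, every ego-cluster design has worst-case risk at least $\sigma^2d/(4n)$. Treating all of one copy and one side of the other gives each of the exposures $(T_i,\rho_i)=(1,1),(1,0),(0,1)$ to at least $n/4$ units, and yields risk $O(\sigma^2/n)$.
\end{remark}

\subsection{Confidence Intervals and Hypothesis Testing}
Inference needs no variance estimator and no bound on the coefficients. We invert a self-normalized test, following the ideas of \citet{Anderson1949} and \citet{Efron1969}. For a candidate value $(b,g)$ of $(\beta,\gamma)$, let $e_i(b,g)$ be $Y_i-bT_i-g\rho_i$ minus the average of this quantity over all $n$ units. Put $c_\eta=\{2\log(4/\eta)\}^{1/2}$. Under the design $\hat{\mathcal E}$, define
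\[
\mathcal C_\eta=\Big\{(b,g):\ \Big|\sum_ia_iz_ie_i(b,g)\Big|\le c_\eta\Big(\sum_ia_i^2e_i(b,g)^2\Big)^{1/2}\ \text{ for }a\in\{a^\beta,a^\gamma\}\Big\}.
\]

\begin{theorem}\label{thm:ci}
Let $\eta,\eta'\in(0,1)$.
\begin{enumerate}
\item[(a)] For every network, all real $\alpha,\beta,\gamma$ and every error distribution, $\mathcal C_\eta$ contains $(\beta,\gamma)$ with probability at least $1-\eta$.
\item[(b)] There is $K=K(\eta,\eta')$ with the following property. If $V_G\ge K$ and $\max_i\E\epsilon_i^2\le\sigma^2$, then with probability at least $1-\eta'$ every $(b,g)\in\mathcal C_\eta$ satisfies $|b-\beta|\le K\sigma n^{-1/2}$ and $|g-\gamma|\le K\sigma V_G^{-1/2}$.
\item[(c)] Under any design, consider an interval for $\gamma$ or $\tau$ with coverage at least $7/8$ throughout Assumption~\ref{ass:class}. Under some model satisfying that assumption, its length is at least $\sigma(6\Lambda_GV_G)^{-1/2}$ with probability at least $1/4$.
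\end{enumerate}
\end{theorem}

Projecting $\mathcal C_\eta$ gives simultaneous intervals and tests for $\beta$, $\gamma$ and $\tau$. Since $V_G\le n$, the intervals for $\gamma$ and $\tau$ have length $O(\sigma V_G^{-1/2})$ in the setting of (b). This is within a factor of order $\Lambda_G^{1/2}$ of the bound in (c).

\subsection{Extension to Heterogeneous Effects}\label{sec:het}
We now let every unit have its own coefficients, and we bound only an average second moment.

\begin{assumption}\label{ass:het}
$Y_i=\beta_iT_i+\gamma_i\rho_i+\epsilon_i$ for fixed numbers $\beta_i,\gamma_i$, and $n^{-1}\sum_i(\beta_i^2+\gamma_i^2+\E\epsilon_i^2)\le\sigma^2$.
\end{assumption}
The estimands are $\gamma=n^{-1}\sum_i\gamma_i$ and $\tau=n^{-1}\sum_i(\beta_i+\gamma_i)$. For $h\in[0,\infty)^n$, define
\[
\Phi(h)=\sum_j\Big(\sum_{i\in\N_j}\frac{h_i^2}{D_i^2}\Big)^{1/2},\qquad
\kappa=\max_{h\ne0}\frac{(\sum_ih_i)^2}{\Phi(h)^2},\qquad \kappa_0=\frac{n^2}{\Phi(1_n)^2}.
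\]
Comparing the $\ell_1$ and $\ell_2$ norms in each summand gives $1\le\kappa_0\le\kappa\le\Delta$.

\begin{theorem}\label{thm:het}
Let $G$ be any network and let $\theta\in\{\tau,\gamma\}$.
\begin{enumerate}
\item[(a)] With worst cases taken over Assumption~\ref{ass:het},
\[
\frac{\sigma^2\kappa}{16n}\le\Ropt(\theta)\le\Rego(\theta)\le\frac{C\sigma^2\kappa\log(4\kappa)}{n}.
\]
\item[(b)] With worst cases taken over the submodel in which $\beta_i$ and $\gamma_i$ do not depend on $i$,
\[
\frac{\sigma^2\kappa_0}{16n}\le\Ropt(\theta)\le\Rego(\theta)\le\frac{C\sigma^2\kappa_0\log(2\Delta)}{n}.
\]
\end{enumerate}
In each case one randomized ego-clustering attains the bound for both estimands, with unbiased estimators.
\end{theorem}

The error class in (b) is the most robust one considered by \citet{Borusyak2026}. Up to a constant, $\sigma^2\kappa_0/n$ is the value of their criterion at the cosine-similarity correlation that they derive. Part (b) shows that this benchmark bounds the exact risk of every procedure from below, and that ego-clusters reach it within a logarithm.

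\section{Ego-Clustering Algorithm}\label{sec:alg}
\subsection{Ego Selection}
Initially every unit is unclaimed. Repeat the following step until all units are claimed.
\begin{quote}
Select a unit $i$, claimed or not, that maximizes
\[
\frac{\text{number of unclaimed neighbors of }i}{D_i^2}.
\]
Let $i$ claim the set $S_i$ of these neighbors. Give each $j\in S_i$ the \emph{price} $t_j=|S_i|/D_i^2$.
\end{quote}
No unit is selected twice, and the sets $S_i$ partition $[n]$. Put
\[
W=\sum_{\text{selected }i}\frac{|S_i|^2}{D_i^2}=\sum_jt_j .
\]
The prices play no part in the design. They are used to prove the lower bound.

\subsection{Conflict Removal and Thinning}
A selected unit may have been claimed by another, so the groups $\{i\}\cup S_i$ can overlap. Join two selected units when one has claimed the other. Each unit is claimed once, so every subgraph of this auxiliary graph has at most as many edges as vertices. It can therefore be properly colored with three colors by repeatedly removing a vertex of degree at most two. Keep the color class with the largest value of $\sum|S_i|^2/D_i^2$. Its groups $\{i\}\cup S_i$ are disjoint and become clusters. All other units become singletons.

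Finally we create more singletons. From each cluster with $k\ge2$ alters, release $\lfloor k/2\rfloor$ alters. If $m$ clusters had exactly one alter before this release, dissolve the $\lfloor m/2\rfloor$ of them with the smallest retention rates. The result is $\hat{\mathcal E}$. With a priority queue, the whole construction takes $O(\sum_iD_i\log n)$ time.

\begin{proposition}\label{prop:alg}
The clustering $\hat{\mathcal E}$ has at least $n/6$ singleton clusters, and
\[
\frac{V_G}{2}\le W\le3V_G,\qquad V(\hat{\mathcal E})\ge\frac{V_G}{24},\qquad W\ge\frac{n}{2\Delta}.
\]
Moreover, for every unit $i$,
\begin{equation}\label{eq:dual}
\frac1{D_i^2}\sum_{j\in\N_i}\frac1{t_j+W/n}\le\Lambda_G .
\end{equation}
\end{proposition}

Inequality \eqref{eq:dual} links the algorithm to the lower bound. If unit $j$ emits a shock with precision proportional to $t_j+W/n$, then every neighborhood average of the shocks has bounded variance. Yet the total precision, which limits what any experiment can learn, is only of order $\Lambda_GW/\sigma^2$.

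\section{Conclusion}\label{sec:conc}
Under linear-in-means interference with dependent errors, restricting attention to ego-cluster designs costs at most a logarithmic factor on any network, and that factor is sharp. A clustering that achieves this is easy to compute, and the criterion to maximize is the sum of the egos' squared retention rates.

The results have limits. They rely on a response that is linear in the fraction of treated neighbors, and by Remark~\ref{rem:iid} they require that the errors may be dependent. We have not optimized the constants or studied the method numerically. Sharpness of the logarithm is proved for Theorem~\ref{thm:main} only, and not for Theorem~\ref{thm:het}.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\bigskip
\begin{center}{\Large\bf Supplement: Proofs}\end{center}

We write $x_i=2\rho_i-1=D_i^{-1}\sum_{j\in\N_i}z_j$. Model \eqref{eq:model} then reads
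\begin{equation}\label{eq:centered}
Y_i=m_i+\tfrac12(\beta z_i+\gamma x_i),\qquad m_i=\alpha+\tfrac12(\beta+\gamma)+\epsilon_i ,
\end{equation}
and $\E m_i^2\le9\sigma^2$ under Assumption~\ref{ass:class}.

\section{Proofs of Propositions \ref{prop:est} and \ref{prop:alg}}
\begin{proof}[Proof of Proposition~\ref{prop:est}]
The signs $z_k$ of the egos are independent and uniform, and they are independent of $\epsilon$. Also $x_i=\sum_kR_{ik}z_k$. For weights $a$ on the egos, \eqref{eq:centered} gives
\[
2\sum_ia_iz_iY_i=\sum_ia_i(\beta+\gamma s_i)+2\sum_ia_iz_im_i+\gamma Q(a),\qquad Q(a)=\sum_{i\ne k}a_iR_{ik}z_iz_k .
\]
Given $\epsilon$, the last two terms are centered and orthogonal. Since $\sum_kR_{ik}=1$,
\begin{equation}\label{eq:Q}
\E Q(a)^2=\sum_{i<k}(a_iR_{ik}+a_kR_{ki})^2\le2\|a\|^2 .
\end{equation}
The variance is therefore at most $(36+2)\sigma^2\|a\|^2$.

The least squares weights $a^\beta,a^\gamma,a^\tau$ are the vectors of least norm for which $(\sum a_i,\sum a_is_i)$ equals $(1,0)$, $(0,1)$ and $(1,1)$, respectively. This gives unbiasedness. To bound the norms it suffices to exhibit feasible weights.

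Let $K_0\ge n/6$ be the number of singletons and $K_1\le(n-K_0)/2\le5K_0/2$ the number of other clusters. Put $V=V(\mathcal E)$ and $S=\sum_is_i$, so that $V\le S\le(K_1V)^{1/2}$. For $\beta$, give weight $1/K_0$ to each singleton. For $\gamma$ and $\tau$, give weight $s_i/V$ to each other ego. Give each singleton weight $-S/(VK_0)$ for $\gamma$, and $(1-S/V)/K_0$ for $\tau$. In both cases the squared norm is at most $1/V+S^2/(V^2K_0)\le7/(2V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Fix a unit $i$. List its neighbors as $j_1,\ldots,j_{D_i}$ from the last claimed to the first, breaking ties arbitrarily. Just before the step in which $j_k$ is claimed, $j_1,\ldots,j_k$ are all unclaimed, so the score of $i$ is at least $k/D_i^2$. The price $t_{j_k}$ is the largest score at that step. Hence
\begin{equation}\label{eq:rank}
t_{j_k}\ge k/D_i^2,\qquad k=1,\ldots,D_i .
\end{equation}
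It follows that $\sum_{j\in S}t_j\ge|S|^2/(2D_i^2)$ for every $S\subseteq\N_i$. Summing over the disjoint alter sets of any clustering gives $V_G\le2W$. Taking $S=\N_i$ and summing over all $i$ gives $n/2\le\sum_jD_jt_j\le\Delta W$. By \eqref{eq:rank}, the left side of \eqref{eq:dual} is at most
\[
\sum_{k=1}^{D_i}\frac1{k+D_i^2W/n}\le\log\Big(1+\frac{n}{D_iW}\Big)\le\Lambda_G .
\]

The clustering before thinning has value at least $W/3$, so $W\le3V_G$. Thinning keeps at least a quarter of the value, so $V(\hat{\mathcal E})\ge W/12\ge V_G/24$. Each cluster with at least two alters releases at least a quarter of its units. The $m$ clusters with one alter release at least $m-1$ of their $2m$ units. Thus there are at least $(n-2)/4$ singletons. For $n\ge3$, an integer that is at least $(n-2)/4$ is at least $n/6$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:const}}
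The first lemma is Le Cam's two-point bound \citep[Chapter 2]{Tsybakov2009}.

\begin{lemma}\label{lem:two}
Suppose $\theta=\pm g$ under two models whose data laws $P_\pm$ satisfy $\mathrm{KL}(P_+,P_-)\le1/2$. Then their total variation distance is at most $1/2$, and every estimator has risk at least $g^2/2$ under one of them.
\end{lemma}
\begin{proof}
The first claim is Pinsker's inequality. For the second, $(\hat\theta-g)^2+(\hat\theta+g)^2\ge2g^2$, so the average of the two risks is at least $g^2\int\min(dP_+,dP_-)\ge g^2/2$.
\end{proof}

\begin{lemma}\label{lem:shock}
Let $J\subseteq[n]$, and let $\zeta_j\sim N(0,1/\pi_j)$, $j\in J$, be independent. Consider the two models with $Z_j=\pm gT_j+\zeta_j$. Suppose that in both models each $Y_i$ is the same fixed function of those $Z_j$ with $j\in J\cap(\N_i\cup\{i\})$. Then $\mathrm{KL}(P_+,P_-)\le2g^2\sum_{j\in J}\pi_j$ for every procedure.
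\end{lemma}
\begin{proof}
Reveal $Z_j$ as soon as unit $j$ is assigned. This transcript determines each outcome by the time the procedure may use it. The seed has the same law under both models, and each assignment is the same function of the past. Given the past, $Z_j$ is Gaussian with variance $1/\pi_j$, and its two possible means differ by at most $2g$. Each unit is assigned once, so the chain rule bounds the divergence of the transcript by $\sum_j(2g)^2\pi_j/2$. The data are a function of the transcript.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Propositions~\ref{prop:est} and \ref{prop:alg}. The bound on $\Lambda_G$ follows from $V_G\ge W/3\ge n/(6\Delta)$.

For the lower bound, take independent shocks $\zeta_j\sim N(0,1/\pi_j)$ and set
\[
\pi_j=\frac{\Lambda_G(t_j+W/n)}{\sigma^2},\qquad \epsilon_i=\frac1{D_i}\sum_{j\in\N_i}\zeta_j .
\]
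By \eqref{eq:dual}, $\E\epsilon_i^2\le\sigma^2$. Errors of units with no common neighbor are independent. Let $\alpha=\beta=0$ and $\gamma=\tau=\pm g$, with $g^2=\sigma^2/(24\Lambda_GV_G)\le\sigma^2$. Then $Y_i=D_i^{-1}\sum_{j\in\N_i}(\pm gT_j+\zeta_j)$, and
\[
\sum_j\pi_j=\frac{2\Lambda_GW}{\sigma^2}\le\frac{6\Lambda_GV_G}{\sigma^2}.
\]
Lemma~\ref{lem:shock} gives $\mathrm{KL}\le1/2$, and Lemma~\ref{lem:two} gives risk at least $\sigma^2/(48\Lambda_GV_G)$.

For $\beta$, apply the same two lemmas to $Y_i=\pm gT_i+\zeta_i$, with $\pi_i=\sigma^{-2}$ and $g^2=\sigma^2/(4n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Part (a) follows from $n/(6\Delta)\le V_G\le n/\delta$. For (b), suppose the average degree is at most $d$ and a matching has at least $\mu n$ edges. Fewer than $\mu n/2$ units have degree above $2d/\mu$. So at least $\mu n/2$ matching edges have both ends of degree at most $2d/\mu$. Using these edges as clusters gives $V_G\ge\mu^3n/(8d^2)$, and hence $\Lambda_G$ is bounded.
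\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\begin{lemma}\label{lem:girth}
If $G$ has no cycle of length three or four, then for $\theta\in\{\tau,\gamma\}$,
\[
\Rego(\theta)\ge\frac{\sigma^2}{2(V_G+\sum_iD_i^{-1})} .
\]
This holds even if the errors are known to be i.i.d.\ $N(0,\sigma^2)$.
\end{lemma}
\begin{proof}
A cluster with ego $k\ne i$ lies in $\N_k\cup\{k\}$, so it contains at most one neighbor of $i$. Hence $\sum_{k\ne i}R_{ik}^2\le1/D_i$. For every clustering,
\[
\sum_i\E(x_i^2\mid\mathcal E)=\sum_{i,k}R_{ik}^2\le U,\qquad\text{where }U=V_G+\sum_iD_i^{-1}.
\]
Take $\beta=0$, $\gamma=\pm g$ and $\alpha=-\gamma/2$, with $g^2=\sigma^2/U$. Then $Y_i=\pm gx_i/2+\epsilon_i$. The divergence is $g^2\E\sum_ix_i^2/(2\sigma^2)\le1/2$, and Lemma~\ref{lem:two} applies.
\end{proof}

\paragraph{The network.}
Fix $L\ge1$ and put $D=4^L$. Start with a set $A^0$ of $D$ units. For each $\ell=1,\ldots,L$, split $A^0$ into $4^\ell$ blocks of size $4^{L-\ell}$. For each block, add $2^{-\ell}D$ new units, each adjacent to the whole block. Call the $2^\ell D$ units added at this level $B^0_\ell$. Finally, make $B^0=\bigcup_\ell B_\ell^0$ a clique. The resulting graph has $n_0<2^{L+1}D$ units.

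We remove its short cycles by passing to a cover. Let $M=n_0^4+1$. Orient the edges and give them independent uniform labels in $\mathbb Z_M$. Each cycle has signed label sum zero with probability $1/M$, and there are fewer than $M$ cycles of length three or four. So we can fix labels for which none of these cycles has sum zero.

Let $G_L$ have units $(v,y)$ with $y\in\mathbb Z_M$, and join $(u,y)$ to $(v,y+\lambda)$ whenever $u\to v$ is an edge with label $\lambda$. Projection to the base graph is a bijection on each neighborhood. A cycle of length three or four in $G_L$ would therefore project to a cycle of the same length with label sum zero. So $G_L$ has no such cycle.

Write $A$, $B_\ell$ and $B$ for the preimages of $A^0$, $B_\ell^0$ and $B^0$. Then:
\begin{itemize}
\item $|A|=MD$ and $|B_\ell|=M2^\ell D$.
\item A unit of $A$ has $2^{-\ell}D$ neighbors in each $B_\ell$ and no others. Its degree is $D_A=(1-2^{-L})D\ge D/2$.
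\item A unit of $B_\ell$ has $4^{L-\ell}$ neighbors in $A$, and its degree is at least $|B^0|\ge n_0/2$.
\end{itemize}
In particular $\delta\ge D/2$ and $\Delta\le2^{L+1}D$. Both $\Lambda_{G_L}$ and $\log\Delta$ are thus at most $CL$.

\paragraph{Every ego-cluster design has risk at least $\sigma^2/(42LM)$.}
Consider an ego $i\in A$ with $k_\ell\le2^{-\ell}D$ alters in $B_\ell$. Then
\[
s_i^2\le\frac4{D^2}\cdot2\sum_\ell k_\ell\sum_{\ell'\ge\ell}k_{\ell'}\le\frac{16}{D}\sum_\ell2^{-\ell}k_\ell .
\]
Alter sets are disjoint, so the egos in $A$ contribute at most $16D^{-1}\sum_\ell2^{-\ell}|B_\ell|=16LM$ to $V(\mathcal E)$. Since $s_i^2\le s_i$, the egos in $B$ contribute at most $Mn_0/|B^0|\le2M$. Also $\sum_iD_i^{-1}\le2M+M$. Thus $V_{G_L}+\sum_iD_i^{-1}\le21LM$, and Lemma~\ref{lem:girth} gives the claim.

\paragraph{A majority-vote design has risk at most $C\sigma^2/(L^2M)$.}
For $i\in A$, draw independent uniform signs $z_i$ and $\xi_i$. For $j\in B$, put $X_j=\sum_{i\in A\cap\N_j}\xi_i$ and $z_j=\mathrm{sign}(X_j)$, with $\mathrm{sign}(0)=1$. Define
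\[
F=\sum_{i\in A}\xi_ix_i=\frac1{D_A}\sum_{j\in B}|X_j| .
\]
Flipping one $\xi_i$ changes $F$ by at most $2$. The inequality of \citet{Efron1981} therefore gives $\Var F\le|A|$. A sum $X$ of $k$ independent uniform signs has $\E|X|\ge(\E X^2)^{3/2}/(\E X^4)^{1/2}\ge(k/3)^{1/2}$. Hence
\[
\E F\ge\frac1D\sum_\ell M2^\ell D\cdot\frac{2^{L-\ell}}{\sqrt3}=\frac{LM2^L}{\sqrt3},
\qquad\text{so that}\qquad \frac{|A|}{(\E F)^2}\le\frac3{L^2M}.
\]
Use the estimators $\tilde\gamma=2\sum_{i\in A}\xi_iY_i/\E F$ and $\tilde\beta=2\sum_{i\in A}z_iY_i/|A|$. By \eqref{eq:centered},
\begin{align*}
(\E F)(\tilde\gamma-\gamma)&=2\sum_{i\in A}\xi_im_i+\beta\sum_{i\in A}\xi_iz_i+\gamma(F-\E F),\\
|A|(\tilde\beta-\beta)&=\sum_{i\in A}z_i(2m_i+\gamma x_i).
\end{align*}
The first right side has $L^2$ norm at most $8\sigma|A|^{1/2}$. For $i\in A$, the exposure $x_i$ depends only on $\xi$, so the second has $L^2$ norm at most $7\sigma|A|^{1/2}$. Since $|A|\ge L^2M$, both $\tilde\gamma$ and $\tilde\beta+\tilde\gamma$ have risk at most $C\sigma^2/(L^2M)$.

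Together the two bounds give $\Rego(\theta)\ge cL\,\Ropt(\theta)$, which implies both inequalities of the theorem. By Theorem~\ref{thm:main} it also forces $\Lambda_{G_L}\ge cL$. \qed

\section{Proof of Theorem \ref{thm:ci}}
(a) At the true parameter, $e_i$ equals $e_i^*=\epsilon_i-\bar\epsilon$, which is independent of the coins. By Hoeffding's inequality given $\epsilon$, each of the two defining inequalities fails with probability at most $2e^{-c_\eta^2/2}=\eta/2$.

(b) We have $\E(e_i^*)^2\le4\sigma^2$. Put $H=(22/\eta')^{1/2}$. By Markov's inequality and \eqref{eq:Q}, with probability at least $1-\eta'$ the following hold for both $a=a^\beta$ and $a=a^\gamma$:
\[
\Big|\sum_ia_iz_ie_i^*\Big|,\ \Big(\sum_ia_i^2(e_i^*)^2\Big)^{1/2}\le H\sigma\|a\|,
\qquad |Q(a)|,\ \Big|\sum_ia_iz_i\Big|\le H\|a\| .
\]
Work on this event and take $(b,g)\in\mathcal C_\eta$. Put $d_\beta=\beta-b$, $d_\gamma=\gamma-g$ and $d=|d_\beta|+|d_\gamma|$. With bars denoting averages over all units,
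\[
e_i(b,g)=e_i^*+\tfrac12d_\beta(z_i-\bar z)+\tfrac12d_\gamma(x_i-\bar x),
\]
so $|e_i(b,g)-e_i^*|\le d$. For $\theta\in\{\beta,\gamma\}$ and $a=a^\theta$,
\[
2\sum_ia_iz_ie_i(b,g)=d_\theta+2\sum_ia_iz_ie_i^*+d_\gamma Q(a)-(d_\beta\bar z+d_\gamma\bar x)\sum_ia_iz_i .
\]
The definition of $\mathcal C_\eta$ bounds the absolute value of the left side by $2c_\eta\|a\|(H\sigma+d)$. Therefore
\[
|d_\theta|\le H'\|a^\theta\|(\sigma+d),\qquad H'=2H(1+c_\eta).
\]
By Propositions~\ref{prop:est} and \ref{prop:alg}, $\|a^\beta\|^2\le6/n\le6/V_G$ and $\|a^\gamma\|^2\le84/V_G$. If $V_G$ is large enough in terms of $H'$, then $H'(\|a^\beta\|+\|a^\gamma\|)\le1/2$. Adding the two inequalities then gives $d\le\sigma$. Hence $|d_\theta|\le2H'\sigma\|a^\theta\|$, as required.

(c) Use the two models $\gamma=\tau=\pm g$ from the proof of Theorem~\ref{thm:main}. Under $P_+$, the interval contains $g$ with probability at least $7/8$. By Lemma~\ref{lem:two}, it contains $-g$ with probability at least $7/8-1/2$. So it contains both with probability at least $1/4$, and $2g=\sigma(6\Lambda_GV_G)^{-1/2}$. \qed

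\section{Proof of Theorem \ref{thm:het}}
\paragraph{Lower bounds.}
Fix a nonzero $h\ge0$. Let $c_j$ be the $j$th summand of $\Phi=\Phi(h)$, and let $J=\{j:c_j>0\}$. Take independent $\zeta_j\sim N(0,1/\pi_j)$ for $j\in J$, and set
\[
\pi_j=\frac{2\Phi c_j}{n\sigma^2},\qquad g^2=\frac{n\sigma^2}{8\Phi^2},\qquad
\beta_i=0,\qquad\gamma_i=\pm gh_i,\qquad\epsilon_i=\frac{h_i}{D_i}\sum_{j\in\N_i\cap J}\zeta_j .
\]
If $h_i>0$ then $\N_i\subseteq J$. We have $\sum_i\E\epsilon_i^2=\sum_{j\in J}c_j^2/\pi_j=n\sigma^2/2$. The vector $h$ is the sum over $j$ of the vectors $(h_i1\{i\in\N_j\}/D_i)_i$, so $\|h\|\le\Phi$ and $\sum_i\gamma_i^2\le n\sigma^2/8$. Assumption~\ref{ass:het} therefore holds.

Lemma~\ref{lem:shock} gives $\mathrm{KL}\le2g^2\sum_j\pi_j=1/2$. The estimands equal $\pm g\sum_ih_i/n$, so by Lemma~\ref{lem:two} the risk is at least $\sigma^2(\sum_ih_i)^2/(16n\Phi^2)$. Maximizing over $h$ gives (a), and $h=1_n$ gives (b).

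\paragraph{A randomized ego-clustering.}
An \emph{allocation} is a family $q_{ij}\ge0$, indexed by adjacent pairs, with $\sum_{i\in\N_j}q_{ij}\le1$ for each $j$. Put $u_i=D_i^{-1}\sum_{j\in\N_i}\sqrt{q_{ij}}$, and suppose every $u_i$ is positive. The following design uses correlated thresholds, as in \citet{Kleinberg2002}. Random clusterings were introduced to network experiments by \citet{Ugander2023}.
\begin{enumerate}
\item Each unit $i$ draws an independent uniform $U_i\in(0,1)$ and invites the neighbors $j$ with $U_i\le q_{ij}$. Let $n_j$ be the number of invitations received by $j$.
\item Each unit $j$ independently draws a uniform role from \{host, solo, guest\} and a uniform sign $\xi_j$. If $n_j>0$, it also picks one of its inviters $J_j$ uniformly. Write $\omega_j$ for these draws.
\item A guest whose pick is a host joins the cluster of that host. Every other unit is an ego. A cluster with ego $k$ receives the sign $\xi_k$.
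\end{enumerate}
The partition is independent of the signs, so this is an ego-cluster design. Define
\[
f_i=\frac1{D_i}\sum_{j\in\N_i}1\{U_i\le q_{ij}\},\quad
p_i=\frac1{D_i}\sum_{j\in\N_i:\,U_i\le q_{ij}}\frac1{n_j},\quad
\phi_i=\E f_i^2,\quad w_i=\frac{f_i^2}{\phi_ip_i},
\]
with $w_i=0$ when $f_i=0$. Finally, let $v_i=\xi_i(1\{i\text{ is a host}\}-1\{i\text{ is solo}\})$.

\begin{lemma}\label{lem:random}
Put $\mu_i^2=\beta_i^2+\gamma_i^2+\E\epsilon_i^2$. For any fixed $b\in\mathbb R^n$,
\[
\E\Big(18\sum_ib_iw_iv_iY_i-\sum_ib_i\gamma_i\Big)^2\le C\sum_ib_i^2\mu_i^2\,\frac{\log(4/u_i^2)}{u_i^2},
\]
and $\E\big(6\sum_ib_i\xi_i1\{i\text{ is solo}\}Y_i-\sum_ib_i\beta_i\big)^2\le C\sum_ib_i^2\mu_i^2$. Both differences have mean zero.
\end{lemma}
\begin{proof}
\emph{Step 1: the weights.} View $f_i$ as a function of $U_i$, with values in $[0,1]$. Then $u_i=\int_0^1f_i(t)(2\sqrt t)^{-1}dt$. The range $t\le u_i^2/4$ contributes at most $u_i/2$. Cauchy--Schwarz on the remaining range gives $u_i/2\le\frac12\{\phi_i\log(4/u_i^2)\}^{1/2}$. Thus
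\begin{equation}\label{eq:phi}
1/\phi_i\le\log(4/u_i^2)/u_i^2 .
\end{equation}
Given $U_i$, an invited neighbor $j$ has $n_j$ equal to one plus a sum of independent Bernoulli variables of total mean at most one. So $\E(n_j^2\mid U_i)\le5$. By Jensen's inequality, $(f_i/p_i)^2$ is at most the average of $n_j^2$ over the invited neighbors. Hence $\E w_i^2\le5/\phi_i$.

\emph{Step 2: a variance inequality.} Condition on $U$ and $\epsilon$, so that the $\omega_k$ are independent. Let $\E_k$ integrate out $\omega_k$, and put $\partial_k=I-\E_k$. These are commuting orthogonal projections. If $X_i=\partial_iX_i$ for all $i$, then
\[
\E\Big(\sum_iX_i\Big)^2=\sum_{i,k}\E(\partial_kX_i\cdot\partial_iX_k)\le\sum_{i,k}\E(\partial_kX_i)^2 .
\]
This is a discrete form of the Skorohod inequality \citep[see][]{Privault2008}.

Resampling $\omega_k$ can change $T_j$ only if $j=k$ or $J_j=k$. Let $\psi_{ik}\le1$ be the fraction of $j\in\N_i$ with this property, so that $\sum_k\psi_{ik}\le2$. For $k\ne i$, the resampling changes $Y_i$ by at most $|\beta_i|1\{J_i=k\}+|\gamma_i|\psi_{ik}$. Since $\E(\partial_kY_i)^2$ is half the mean squared change,
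\[
\sum_{k\ne i}\E(\partial_kY_i)^2\le\beta_i^2+2\gamma_i^2 .
\]
Also $Y_i^2\le3(\beta_i^2+\gamma_i^2+\epsilon_i^2)$. Let $\nu_i$ be any function of $\omega_i$ with $|\nu_i|\le1$, and let the numbers $\lambda_i$ depend only on $U$. Taking $X_i=\lambda_i\partial_i(\nu_iY_i)$ gives
\begin{equation}\label{eq:skor}
\E\Big[\Big\{\sum_i\lambda_i\partial_i(\nu_iY_i)\Big\}^2\,\Big|\,U,\epsilon\Big]\le5\sum_i\lambda_i^2(\beta_i^2+\gamma_i^2+\epsilon_i^2).
\end{equation}

\emph{Step 3: the direct effects.} A solo unit's sign affects only its own treatment. So $\E_i(\xi_i1\{i\text{ is solo}\}Y_i)=\beta_i/6$, and \eqref{eq:skor} proves the second claim.

\emph{Step 4: the spillover effects.} Let $B_i$ be the fraction of the neighbors of $i$ that are guests and picked $i$. If $i$ is a host, then $\xi_i$ also sets the treatments of exactly these neighbors. The contributions of $\beta_i$ from the host and solo roles cancel, so $\E_i(v_iY_i)=\gamma_iB_i/6$. Moreover $\E(B_i\mid U)=p_i/3$. The first difference in the lemma is therefore the sum of three centered terms:
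\[
18\sum_ib_iw_i\partial_i(v_iY_i)\;+\;3\sum_ib_iw_i\gamma_i\Big(B_i-\frac{p_i}3\Big)\;+\;\sum_ib_i\gamma_i\Big(\frac{f_i^2}{\phi_i}-1\Big).
\]
By \eqref{eq:skor} and Step 1, the first term has second moment at most $C\sum_ib_i^2\mu_i^2/\phi_i$.

Given $U$, the second term is a sum over $j$ of independent centered variables. Before centering, the $j$th variable equals $3b_iw_i\gamma_i/D_i$ if $j$ is a guest with $J_j=i$, and is zero otherwise. Its conditional variance is at most $9\sum_{i\in\N_j}b_i^2w_i^2\gamma_i^2/D_i^2$. Summing over $j$ and using Step 1 gives at most $45\sum_ib_i^2\gamma_i^2/\phi_i$.

The third term has independent summands, and $f_i\le1$. Its variance is thus at most $\sum_ib_i^2\gamma_i^2/\phi_i$. Now apply \eqref{eq:phi}.
\end{proof}

\paragraph{Upper bounds.}
With $b_i=1/n$, Lemma~\ref{lem:random} estimates the average direct effect with risk at most $C\sigma^2/n$. Since $\kappa\ge\kappa_0\ge1$, it remains only to estimate $\gamma$.

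For (a), Cauchy--Schwarz applied for each $j$ gives $\max_q\sum_ih_iu_i=\Phi(h)$. Each $u_i$ is continuous and concave on the compact convex set of allocations. By the minimax theorem,
\[
\max_q\min_iu_i=\min\Big\{\Phi(h):h\ge0,\ \sum_ih_i=1\Big\}=\kappa^{-1/2}.
\]
Apply Lemma~\ref{lem:random} with a maximizing $q$ and $b_i=1/n$. The function $\log(4/u^2)/u^2$ decreases on $(0,1]$, so the risk is at most $C\sigma^2\kappa\log(4\kappa)/n$.

For (b), take $q_{ij}=D_i^{-2}/\sum_{k\in\N_j}D_k^{-2}$. Then $\sum_iu_i=\Phi(1_n)$. Also $q_{ij}\ge\Delta^{-3}$, so $u_i^2\ge\Delta^{-3}$. With $b_i=u_i/\Phi(1_n)$ we have $\sum_ib_i\gamma_i=\gamma$. Lemma~\ref{lem:random} bounds the risk by $Cn\sigma^2\log(4\Delta^3)/\Phi(1_n)^2$, which is the stated bound. \qed

\end{document}
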